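\documentclass[aps,prd,preprint,nofootinbib,eqsecnum,amsmath,amsfonts,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand\nn{\nonumber}
\newcommand\dd{\mathrm d}
\newcommand\cL{\mathcal L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks[1]

\begin{document}

\title{Obstructions to deforming the hidden symmetries of higher-derivative supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the hidden symmetries of dimensionally reduced supergravity can survive higher-derivative corrections if their transformation rules are also corrected. Using a residue evaluated on colliding waves, we show that they cannot. This holds even on solutions with one more Killing vector, and even if the corrected rules are non-polynomial and depend on the Weyl coordinates and the dual potentials. Every surviving transformation, continuous or discrete, lies in a parabolic subgroup that we determine. We treat the $G_{2(2)}$ of minimal five-dimensional supergravity, the $O(d+p+1,d+1)$ of bosonic and heterotic strings, pure gravity including the cubic term in four dimensions, and the $E_{8(8)}$ of M-theory and type IIA strings. In particular, exactly 155 of the 248 generators are unbroken in M-theory. We also find the unbroken part of the affine symmetries, including $E_{9(9)}$.
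\end{abstract}

\maketitle
\newpage
\tableofcontents

\section{Introduction}
Gravitational theories reduced to three dimensions often have a symmetry group $G$ larger than their geometry explains. The first example was Ehlers' $SL(2,\mathbb R)$~\cite{Ehlers}. On $T^d$ one finds $SL(d+1,\mathbb R)$ for pure gravity, $G_{2(2)}$ for minimal five-dimensional supergravity, $O(d+p+1,d+1)$ for strings with $p$ abelian gauge fields, and $E_{8(8)}$ for maximal supergravity~\cite{Marcus,Sen94,Mizoguchi,CJLP}. One more Killing vector extends $G$ to the infinite-dimensional Geroch group~\cite{Geroch,BM,Nicolai}. These symmetries are a standard source of black hole solutions~\cite{Bouchareb,Compere}, so one would like to keep them in the effective theory
\begin{equation}
\cL=\cL_0+\ell^n\cL_n+\cdots,
\end{equation}
where $\ell$ is a short length scale and the leading correction $\cL_n$ has $n+2$ derivatives.

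The reduced $\cL_n$ carries a dilaton prefactor that is not invariant under one of the scalings in $G$~\cite{LW,BCN}. Explicit reductions, simplified with the field equations, give non-invariant actions~\cite{MP,Bao,EHS}. Most recently, Pang and Saskowski~\cite{PS,PSessay} used closure of the algebra to show that losing this scaling removes every non-geometric generator of $G_{2(2)}$, and every generator of $O(d+p+1,d+1)$ beyond T-duality and shifts. For $E_{8(8)}$ they expected at least six broken generators, and left open whether any hidden symmetry beyond $O(7,7)$ remains.

The scaling argument concerns the two-derivative transformation rules, and these may themselves be corrected, as happens for T-duality~\cite{Meissner}. Indeed, Colonnello and Kleinschmidt~\cite{CK} showed that curvature-squared terms in four dimensions preserve a corrected Ehlers symmetry in spite of the prefactor, and they thought it likely that the same holds in higher dimensions. Solution generation leaves still more room. The relevant black holes have an additional axial Killing vector, so a corrected rule need only work in two dimensions. It may then involve inverse powers of derivatives, the Weyl coordinates, and the nonlocal potentials of the inverse scattering method.

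In this paper, we exclude all of these possibilities. For each theory in Table~\ref{tab:cases}, we prove the following.
\begin{quote}
Suppose that $\gamma\in G$, possibly combined with a constant rescaling of the metric, can be corrected at order $\ell^n$ so that it maps corrected solutions with $d+1$ Killing vectors to corrected solutions. Then $\gamma$ lies in the parabolic subgroup that normalizes the algebra in the last column.
\end{quote}
The correction may be any smooth function of the Weyl coordinates, the fields, finitely many of their derivatives, and finitely many dual potentials. It need only be defined near one point of one diagonal vacuum solution, such as flat space or the five-dimensional Schwarzschild black hole. No continuity in $\gamma$ is assumed, so discrete subgroups are included. The last three rows answer the question about $E_{8(8)}$.

\begin{table}[h]
\centering
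\begin{tabular}{||l|c|c|l||}
\hline
~Theory & ~$\cL_n$~ & $G$ & ~Unbroken subalgebra of $\mathfrak g$\\
\hline
~Minimal $D=5$ supergravity~ & $R^2$ & $G_{2(2)}$ & ~$\mathfrak{sl}(2)\ltimes\mathfrak u_5$\\
~Gravity, $D\ge5$ & $R^2$ & $SL(d+1)$ & ~$\mathfrak{sl}(d)\ltimes\mathbb R^d$\\
~Gravity, $D=4$ & $R^3$ & $SL(2)$ & ~$\mathbb R$\\
~Bosonic and heterotic & $R^2$ & ~$SO(d+p+1,d+1)$~ & ~$\mathfrak{so}(d+p,d)\ltimes\mathbb R^{2d+p}$~\\
~STU, generic couplings & $R^2$ & $SO(4,4)$ & ~$\mathfrak{sl}(2)\ltimes\mathfrak u_{11}$\\
~M-theory & $R^4$ & $E_{8(8)}$ & ~$\mathfrak{sl}(8)\ltimes\mathfrak u_{92}$\\
~IIA, tree level & $R^4$ & $E_{8(8)}$ & ~at most $\mathfrak{so}(7,7)\ltimes\mathfrak u_{78}$\\
~IIA, tree and one loop & $R^4$ & $E_{8(8)}$ & ~$\mathfrak{sl}(7)\ltimes\mathfrak u_{99}$\\
\hline
\end{tabular}
\caption{Generators that survive at fixed three-dimensional metric. Here $D=d+3$, $G$ is taken to be connected, and $\mathfrak u_k$ is a nilpotent algebra of $k$ axion shifts.}
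\label{tab:cases}
\end{table}

The group theory we use extends the closure argument of~\cite{PS}. The new ingredient is an invariant that detects whether a Lagrangian can be removed by a redefinition of this general kind. It is a double residue on a formal solution describing two colliding waves. Colliding waves with power-law fronts go back to~\cite{Szekeres}, and wave backgrounds were used to probe higher-curvature couplings in~\cite{CEMZ}.

We proceed in three steps. Section~\ref{sec:G22} develops the method for $G_{2(2)}$, in a form that holds for any $G$, and then treats pure gravity. Section~\ref{sec:strings} applies it to strings and M-theory, and Section~\ref{sec:Geroch} to the affine algebras. The limits of the result are discussed in Section~\ref{sec:disc}.

\section{$G_{2(2)}$ U-duality}\label{sec:G22}
\subsection{Group structure}\label{sec:group}
Let $G$ be any of the groups in Table~\ref{tab:cases}. We write $\mathfrak h$ for the dilaton shifts, $\mathfrak n_+$ for the axion shifts, and $\{e_a,f_a,H_a=[e_a,f_a]\}$ for the triple at node $a$ of the Dynkin diagram.\footnote{For $p>0$ we use restricted roots. The node that we single out has multiplicity one.} Given a set $S$ of nodes, let $\mathfrak u_S\subset\mathfrak n_+$ be spanned by the root vectors that involve at least one node of $S$. Its normalizers are the parabolic subalgebra $\mathfrak p_S$ and the parabolic subgroup $P_S$. For $\mathfrak g_{2(2)}$, in the basis of~\cite{Compere,PS}, we take $S$ to be the short simple root $\vec\alpha_2$. Then
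\begin{equation}
\mathfrak u_S=\langle e_2,\dots,e_6\rangle,\qquad[\mathfrak p_S,\mathfrak p_S]=\langle e_1,f_1,H_1\rangle\ltimes\mathfrak u_S,\label{eq:geom}
\end{equation}
and the latter is the geometric subalgebra of torus diffeomorphisms and gauge transformations.

We need two standard facts. First, if $\mathfrak l$ is a subalgebra containing $\mathfrak n_+$, then
\begin{equation}
\mathfrak l\not\subset\mathfrak p_S\quad\Longrightarrow\quad H_a\in[\mathfrak l,\mathfrak l]+\mathfrak n_+\ \text{ for some }a\in S.\label{eq:factA}
\end{equation}
To see this, note that $\mathfrak n_+$ raises the height of roots, so the image of $\mathfrak l$ in $\mathfrak g/\mathfrak p_S$ contains a nonzero vector annihilated by $\mathfrak n_+$. The Killing form identifies the space of such vectors with the dual of $\mathfrak u_S/[\mathfrak n_+,\mathfrak u_S]$. Since the simple root vectors generate $\mathfrak n_+$, this quotient is spanned by the $e_a$ with $a\in S$. Hence $\mathfrak l$ contains an element $X=\sum_{b\in S}x_bf_b+Y$ with $Y\in\mathfrak p_S$ and some $x_a\ne0$. Then $[e_a,X]=x_aH_a+[e_a,Y]$, and $[e_a,Y]\in\mathfrak u_S$.

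Second, for $\gamma\in G$,
\begin{equation}
\gamma^{-1}\mathfrak n_+\gamma\subset\mathfrak p_S\quad\Longrightarrow\quad\gamma\in P_S.\label{eq:factB}
\end{equation}
The hypothesis says that $\exp\mathfrak n_+$ fixes the point $\gamma P_S$ of $G/P_S$. The orbits of $\exp\mathfrak n_+$ are the Bruhat cells~\cite{Knapp}, and the only cell of dimension zero is the base point.

\subsection{Two-derivative symmetry}\label{sec:two}
We reduce the Einstein-frame metric as
\begin{equation}
\dd\hat s^2=\tau^{-1}g_{\mu\nu}\dd x^\mu\dd x^\nu+g_{ij}(\dd y^i+\omega^i)(\dd y^j+\omega^j),\qquad\tau=|\det g_{ij}|.
\end{equation}
After dualizing the vectors, the fields $\Phi$ are $g_{\mu\nu}$ and scalars $\phi$ that parametrize a representative $\mathcal V$ of $G/K$ in Borel gauge. Splitting $\dd\mathcal V\mathcal V^{-1}=\mathcal Q+\mathcal P$ into its $K$ and coset parts, one has $\cL_0=\sqrt{|g|}\,(R-\Tr\mathcal P_\mu\mathcal P^\mu)$. The field equations are invariant under pairs $(\gamma,\lambda)\in G\times\mathbb R^+$, where $\lambda$ acts as $g_{\mu\nu}\to\lambda^2g_{\mu\nu}$.

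Now impose one more Killing vector $\partial_\theta$ and use Weyl coordinates,
\begin{equation}
g_{\mu\nu}\dd x^\mu\dd x^\nu=2e^{2\sigma}\dd u\,\dd v+\rho^2\dd\theta^2,\qquad\rho=\rho_0+u+v,\qquad\rho_0>0.
\end{equation}
For stationary solutions $u$ and $v$ are complex conjugates, and for a spacelike torus they are real. We treat both cases together. The field equations determine $\partial_u\partial_v\phi$, $\partial_u\sigma$ and $\partial_v\sigma$ in terms of $\phi$ and its first derivatives. They also make the linear system~\cite{BM}
\begin{equation}
\partial_u\Psi\,\Psi^{-1}=\mathcal Q_u+r\,\mathcal P_u,\qquad\partial_v\Psi\,\Psi^{-1}=\mathcal Q_v+r^{-1}\mathcal P_v,\qquad r^2=\frac{w+\rho_0+v}{w-u},\label{eq:lax}
\end{equation}
integrable. The expansion of $\Psi(w)$ about $\Psi(\infty)=\mathcal V$ gives the tower of dual potentials.

Each of our theories contains the diagonal Ricci-flat metrics~\cite{ER}
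\begin{equation}
\dd\hat s^2=2e^{2\nu}\dd u\,\dd v+\sum_{I=1}^{d+1}\pm e^{2U_I}(\dd y^I)^2,\qquad\sum_IU_I=\log\rho,\label{eq:weyl}
\end{equation}
with no fluxes and with constant $D$-dimensional scalars. Here $y^{d+1}=\theta$ and $e^{2\sigma}=\tau e^{2\nu}$. Einstein's equations are
\begin{gather}
2\rho\,\partial_u\partial_vU_I+\partial_uU_I+\partial_vU_I=0,\label{eq:wave}\\
\partial_u\nu=\frac\rho2\,\partial_uU\cdot\partial_uU-\frac1{2\rho},\qquad\partial_v\nu=\frac\rho2\,\partial_vU\cdot\partial_vU-\frac1{2\rho},\label{eq:nu}
\end{gather}
where the dot is a sum over $I$. The independent curvature components are (no sums)
\begin{gather}
\hat R^I{}_{uIu}=-A_I,\qquad\hat R^I{}_{vIv}=-B_I,\qquad\hat R^I{}_{uIv}=-C_I,\nn\\
\hat R^{IJ}{}_{IJ}=-e^{-2\nu}E_{IJ},\qquad\hat R^{uv}{}_{uv}=e^{-2\nu}\textstyle\sum_IC_I,
\end{gather}
where $B_I$ is obtained from $A_I$ by $u\leftrightarrow v$ and
\begin{align}
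A_I&=\partial_u^2U_I+(\partial_uU_I)^2-2\partial_u\nu\,\partial_uU_I,\nn\\
C_I&=\partial_u\partial_vU_I+\partial_uU_I\partial_vU_I,\qquad E_{IJ}=\partial_uU_I\partial_vU_J+\partial_uU_J\partial_vU_I.\label{eq:curv}
\end{align}

Fix any solution $(\bar U_I,\bar\nu)$ of this form that is smooth at $u=v=0$, and call it the seed. We write $\nu_0=\bar\nu(0,0)$. By an \emph{admissible} function we mean a smooth function of finitely many of the quantities
\begin{equation}
u,\quad v,\quad\sigma,\quad\phi,\quad\partial_u^k\phi,\quad\partial_v^k\phi,\quad\text{Taylor coefficients of $\Psi$ at points $w\ne0,-\rho_0$},\label{eq:args}
\end{equation}
defined near the values that they take on the seed at the origin. The point $w=\infty$ is allowed. Identities between admissible functions are required to hold for all nearby solutions, diagonal or not, and for all nearby integration constants in~\eqref{eq:lax}. They are therefore identities between smooth functions of the variables~\eqref{eq:args}. Every local covariant expression in three dimensions restricts to an admissible one.

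\subsection{Deformed transformations}\label{sec:deform}
Let $W[\cL]$ be the Euler-Lagrange expression of a three-dimensional Lagrangian, and let $\mathcal D$ be the linearization of $W[\cL_0]$ about a solution $\Phi_0$. Then $\Phi=\Phi_0+\ell^n\Phi_1$ solves the corrected equations if $\mathcal D\Phi_1=-W[\cL_n]$. Consider the map
\begin{equation}
\Phi\to(\gamma,\lambda)\cdot(\Phi+\ell^n\Delta),\label{eq:map}
\end{equation}
where $\Delta$ has admissible components.\footnote{We do not require $\Delta$ to preserve the Weyl gauge. For a timelike reduction, $\gamma$ is understood to keep the seed in the region covered by the Borel gauge.} The image is a corrected solution exactly when $\Phi+\ell^n\Delta$ solves the equations of $\cL_0+\ell^n\lambda^{-n}\gamma^*\cL_n$. Subtracting the two first-order equations gives
\begin{equation}
\mathcal D\Delta=W[\cL_n-\lambda^{-n}\gamma^*\cL_n].
\end{equation}
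Accordingly, we call $\cL$ \emph{removable}, and write $\cL\simeq0$, if $W[\cL]=\mathcal D\Delta$ on two-derivative solutions for some admissible $\Delta$. Total derivatives and terms produced by field redefinitions are removable. We say that $(\gamma,\lambda)$ \emph{survives} if
\begin{equation}
\gamma^*\cL_n\simeq\lambda^n\cL_n.\label{eq:survive}
\end{equation}
This asks only that solutions be mapped to solutions, which is weaker than invariance of the action. Since $\mathcal D$ is $G$-covariant, $\cL\simeq0$ implies $X\cL\simeq0$ for all $X\in\mathfrak g$.

At leading order, $\cL_n$ is found by inserting the two-derivative duality relations into the reduced correction~\cite{CK,Bao}. The axions then enter only through gauge-invariant field strengths, which are the components of $\dd\mathcal V\mathcal V^{-1}$. Thus $\mathfrak n_+$ leaves $\cL_n$ invariant~\cite{LW,EHS,PS}.\footnote{This includes $\hat A\wedge\Tr\hat R\wedge\hat R$ and $\hat C_3\wedge\hat X_8$. The contraction of a characteristic form with a Killing vector is the exterior derivative of a covariant form, so one integration by parts removes the bare potential.} These properties give the criterion
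\begin{equation}
H_a\cL_n\not\simeq0\ \text{ for all }a\in S\quad\Longrightarrow\quad\text{every surviving $(\gamma,\lambda)$ has }\gamma\in P_S.\label{eq:criterion}
\end{equation}
To prove it, let $\mathfrak l$ consist of those $X\in\mathfrak g$ for which $X\cL_n\simeq c\,\cL_n$ with some constant $c$. This is a subalgebra containing $\mathfrak n_+$, and every $X\in[\mathfrak l,\mathfrak l]+\mathfrak n_+$ has $X\cL_n\simeq0$. By~\eqref{eq:factA}, $\mathfrak l\subset\mathfrak p_S$, which settles the infinitesimal transformations. Now suppose that~\eqref{eq:survive} holds. The algebra $\gamma^{-1}\mathfrak n_+\gamma$ annihilates its left side, and hence lies in $\mathfrak l$. By~\eqref{eq:factB}, $\gamma\in P_S$.

It remains to show that a given Lagrangian is not removable.

\subsection{A residue test}\label{sec:res}
For $m>0$, Eq.~\eqref{eq:wave} has the solution
\begin{equation}
\psi=u^m\Big(1+\frac v{\rho_0}\Big)^{-1/2}{}_2F_1\Big(m+\tfrac12,\tfrac12;m+1;-\frac u{\rho_0+v}\Big)=u^m\big(1+O(u,v)\big),
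\end{equation}
and also $\tilde\psi(u,v)=\psi(v,u)$. We add these waves to the seed,
\begin{equation}
U_I=\bar U_I+s\,a_I\psi+t\,b_I\tilde\psi,\qquad\sum_Ia_I=\sum_Ib_I=0,\label{eq:family}
\end{equation}
where $a,b$ are complex vectors and $m$ will be $\frac12$, $\frac23$ or $\frac32$. We replace the seed by its Taylor series and work in the ring
\begin{equation}
\mathcal R=\Big(\mathbb C[[u,v]]\,[u^{\pm1/6},v^{\pm1/6}]\Big)[[s,t]].
\end{equation}
Let $\Res$ denote the coefficient of $u^{-1}v^{-1}$. It annihilates $\partial_u\mathcal R$ and $\partial_v\mathcal R$.

We must check that $\nu$ and $\Psi$ also lie in $\mathcal R$. A closed form $\alpha\,u^{j-1}v^k\dd u+\beta\,u^jv^{k-1}\dd v$ has $k\alpha=j\beta$, so it is a multiple of $\dd(u^jv^k)$ unless $j=k=0$. A closed one-form therefore has a primitive in $\mathcal R$ unless it contains $\dd u/u$ or $\dd v/v$. In~\eqref{eq:nu}, such terms can arise only from $s^2(a\cdot a)(\partial_u\psi)^2$ and $t^2(b\cdot b)(\partial_v\tilde\psi)^2$, and only for $m=\frac12$. Hence we require
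\begin{equation}
a\cdot a=b\cdot b=0\qquad\text{when }m=\tfrac12.\label{eq:null}
\end{equation}
On diagonal solutions, $\mathcal Q=0$ and $\mathcal P$ is an $\mathfrak h$-valued form linear in $\dd U_I$. So $\Psi$ differs from its seed value by the exponential of a primitive that is linear in the waves. Every term of that primitive has a non-integer exponent, and it lies in $\mathcal R$. In both cases we add no integration constant to that of the seed.

All the variables~\eqref{eq:args} now differ from their base values by a power series in $u,v$ without constant term, plus multiples of $s$ and $t$. Substituting them into the Taylor series of an admissible function thus gives a well-defined element of $\mathcal R$. The substitution respects sums, products and total derivatives, so it preserves every identity between admissible functions. No convergence is needed, and complex $a,b$ are allowed.

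Suppose now that $W[\cL]=\mathcal D\Delta$. The operator $\mathcal D$ is the Hessian of an action and so is formally self-adjoint. Also $\mathcal D\,\partial_s\Phi=0$, because~\eqref{eq:family} is a family of solutions. Modulo $\partial_u\mathcal R+\partial_v\mathcal R$, we then have
\begin{equation}
\partial_s\cL=\partial_s\Phi\cdot W[\cL]=\partial_s\Phi\cdot\mathcal D\Delta=\Delta\cdot\mathcal D\,\partial_s\Phi=0.
\end{equation}
So $\Res\cL$ is independent of $s$. At $s=0$ there are no negative powers of $u$, and we conclude that
\begin{equation}
\cL\simeq0\quad\Longrightarrow\quad\Res\cL=0.\label{eq:test}
\end{equation}
The test uses only the value of $\cL$ on the metrics~\eqref{eq:weyl}. These do not have to form a consistent truncation of the corrected theory, and the terms in $\cL$ that contain fluxes do not have to be known.

\subsection{Four-derivative $G_{2(2)}$ symmetry}\label{sec:four}
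The standard basis of four-derivative couplings for minimal five-dimensional supergravity is~\cite{MPS,LS}
\begin{equation}
\hat e^{-1}\cL_2=c_1\hat{\mathcal X}_4+c_2\,\hat C_{\hat\mu\hat\nu\hat\rho\hat\sigma}\hat F^{\hat\mu\hat\nu}\hat F^{\hat\rho\hat\sigma}+c_3(\Tr\hat F^2)^2+c_4\Tr\hat F^4+c_5\,{*}(\hat A\wedge\Tr\hat R\wedge\hat R),\label{eq:basis}
\end{equation}
with $\hat{\mathcal X}_4$ the Gauss-Bonnet scalar and $\hat C$ the Weyl tensor. The supersymmetric combination has $c_1\ne0$~\cite{LS}. On~\eqref{eq:weyl}, $\cL_2$ reduces to $c_1$ times
\begin{equation}
\hat e\,\mathrm{Riem}^2=4\rho\,e^{-2\nu}\Big[2A\cdot B+2\,C\cdot C+\Big(\sum_IC_I\Big)^2+\sum_{I<J}E_{IJ}^2\Big].\label{eq:R2}
\end{equation}

Take $m=\frac12$ and impose~\eqref{eq:null}. The coefficient of $s^jt^k$ in $U_I$ and $\nu$ lies in $u^{j/2}v^{k/2}\mathbb C[[u,v]]$, and each term of~\eqref{eq:R2} has two $u$ derivatives and two $v$ derivatives. At order $s^2t^2$, the residue is therefore the most singular term, and we may replace each power series by its constant term. With $\xi=s\sqrt u$ and $\eta=t\sqrt v$, this means $\rho\to\rho_0$ and
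\begin{equation}
U_I\to\text{const}+a_I\xi+b_I\eta,\qquad\nu\to\nu_0+\kappa\xi+\tilde\kappa\eta-\tfrac12(a\cdot b)\,\xi\eta.
\end{equation}
Here $\kappa=\rho_0\,a\cdot\partial_u\bar U$ and $\tilde\kappa=\rho_0\,b\cdot\partial_v\bar U$ are evaluated at the origin. The last term follows from~\eqref{eq:nu} and $\partial_u\tilde\psi\to-\sqrt v/(2\rho_0)$. Eq.~\eqref{eq:curv} then gives
\begin{align}
A_I&\to-\frac{a_I\xi}{4u^2}\big[1+(2\kappa-a_I)\xi-(a\cdot b)\xi\eta\big],&C_I&\to\frac{a_Ib_I\,\xi\eta}{4uv},\nn\\
B_I&\to-\frac{b_I\eta}{4v^2}\big[1+(2\tilde\kappa-b_I)\eta-(a\cdot b)\xi\eta\big],&E_{IJ}&\to\frac{(a_Ib_J+a_Jb_I)\,\xi\eta}{4uv}.
\end{align}
In the product of the two square brackets with $e^{-2(\nu-\nu_0)}$, the coefficient of $\xi\eta$ is $a_Ib_I-a\cdot b$. In particular, $\kappa$ and $\tilde\kappa$ cancel. Let $M=\sum_Ia_I^2b_I^2$. In units of $s^2t^2/(16uv)$, the four terms in~\eqref{eq:R2} contribute
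\begin{equation}
2\big[M-(a\cdot b)^2\big]+2M+(a\cdot b)^2+\big[(a\cdot b)^2-2M\big]=2M,
\end{equation}
where we used~\eqref{eq:null} in the last one. Thus, in any dimension and for any seed,
\begin{equation}
\Res\big(\hat e\,\mathrm{Riem}^2\big)\Big|_{s^2t^2}=\frac12\rho_0e^{-2\nu_0}\sum_Ia_I^2b_I^2.\label{eq:resR2}
\end{equation}
In five dimensions we choose $a=(\zeta,\zeta^2,1)$ and $b=\bar a$, with $\zeta=e^{2\pi i/3}$. These vectors are traceless and null, and they give $M=3$.\footnote{As a check, the reduced Gauss-Bonnet Lagrangian in Eq.~(2.20) of~\cite{Bao} differs from~\eqref{eq:R2} by removable terms, so it must have the same residue. In units of $\rho_0e^{-2\nu_0}/16$, its seven terms without Kaluza-Klein vectors give $144+180-144-288-216+336+12=24$, in agreement with~\eqref{eq:resR2}.} By~\eqref{eq:test}, $\cL_2$ is not removable.

In a theory without $D$-dimensional scalars, the reduced $\cL_n$ is $\tau^{n/2}$ times an expression invariant under $\mathfrak h$~\cite{LW}. Here $\tau=e^{-\vec\alpha_4\cdot\vec\phi}$, with $\vec\alpha_4\cdot\vec\alpha_1=0$ and $\vec\alpha_4\cdot\vec\alpha_2\ne0$. So $H_2\cL_2$ is a nonzero multiple of $\cL_2$, and~\eqref{eq:criterion} applies. We conclude that no element of $G_{2(2)}$ outside $P_S$ survives. This excludes every Harrison and Ehlers transformation, and every element of $G_{2(2)}(\mathbb Z)$ outside $P_S$.

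The bound is attained. The geometric algebra~\eqref{eq:geom} leaves $\cL_2$ invariant, and a general element of the identity component of $P_S$ multiplies both $\tau$ and $\cL_2$ by a constant $\Lambda$. It survives precisely for $\lambda^2=\Lambda$, when it is a $GL(2,\mathbb R)$ change of the torus coordinates combined with gauge transformations.

\subsection{Other four-derivative couplings}\label{sec:amp}
If $c_1=0$, then~\eqref{eq:basis} vanishes on~\eqref{eq:weyl} and the residue gives no information. We can still settle this case in three dimensions, for the usual class of $\Delta$ that are covariant polynomials with $n$ derivatives and arbitrary functions of $\phi$ as coefficients. The criterion~\eqref{eq:criterion} holds unchanged for this class. We use amplitudes, as was done for $E_{7(7)}$ in~\cite{BD,EK}.

If $W[\cL_n]=\mathcal D\Delta$, then $\Phi_0-\ell^n\Delta(\Phi_0)$ is a corrected solution for every $\Phi_0$. Let $\Phi_0$ be generated by three plane waves with complex null momenta $k_1,k_2,k_3$. The four-point tree amplitude is the coefficient of the pole at $(k_1+k_2+k_3)^2=0$ in the trilinear part of $\phi$. Only terms of $\Delta$ linear in the fluctuations can change this coefficient. By covariance, such terms either vanish on the linearized equations or have the form $\Delta_{\mu\nu}\propto\nabla_\mu\nabla_\nu\phi$, which is pure gauge. So a removable $\cL_n$ does not correct the four-point amplitude.

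Four momenta that sum to zero span at most three dimensions, so generic ones can be rotated into the base. Moreover, the zero modes on the torus include every physical polarization, and tree diagrams of zero modes exchange only zero modes. The three-dimensional four-point amplitude is therefore the complete bosonic amplitude of the parent theory. Hence any $\cL_n$ that corrects the parent four-point amplitude is not removable, at any $n$.

Suppose that $c_1=0$ and that $c_2$ or $c_5$ is nonzero. Then a three-point amplitude is corrected, with one or two gravitons respectively. Replace $k_3$ by $k_3-\varepsilon q$ and add a graviton of momentum $\varepsilon q$ and polarization $e_4e_4$, where $q^2=q\cdot k_3=0$. At order $\ell^2$, the coefficient of the pole in $(k_1+k_2)^2$ is a sum of two products of three-point amplitudes. The product with the new graviton on the corrected vertex contains its linearized curvature, and vanishes as $\varepsilon\to0$. The other tends to the corrected three-point amplitude times $(e_4\cdot k_3)^2\ne0$. So the four-point amplitude is corrected.

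Finally, if only $c_3$ and $c_4$ are present, they give contact terms. For $\hat F=\dd u\wedge a+\dd v\wedge b$, with $a,b$ transverse and $\hat g^{uv}=1$,
\begin{equation}
(\Tr\hat F^2)^2=16(a\cdot b)^2,\qquad\Tr\hat F^4=4(a\cdot b)^2+4(a\cdot a)(b\cdot b),\label{eq:F4}
\end{equation}
so these are already independent in forward scattering. Thus every nonzero choice of $c_1,\dots,c_5$ restricts the surviving transformations to $P_S$.

\subsection{$SL(d+1,\mathbb R)$ symmetry in pure gravity}\label{sec:pure}
For $D\ge5$, we pad the vectors $a,b$ above with zeros, and~\eqref{eq:resR2} is again nonzero. Since $\tau$ is invariant under $SL(d,\mathbb R)$ but not under $\mathfrak h$, the criterion applies with $S$ the one node outside $\mathfrak{sl}(d)$. The mechanism of~\cite{CK} therefore does not extend beyond four dimensions.

In $D=4$ there are no traceless null vectors, as must be the case since the Gauss-Bonnet term is removable. The first nontrivial corrections are cubic. The parity-odd one vanishes on~\eqref{eq:weyl}, and we assume that $\mathrm{Riem}^3=\hat R^{ab}{}_{cd}\hat R^{cd}{}_{ef}\hat R^{ef}{}_{ab}$ has a nonzero coefficient. Define
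\begin{equation}
x=\rho\,\partial_u(U_1-U_2),\qquad y=\rho\,\partial_v(U_1-U_2),\qquad\mu=\rho^{-4}e^{-4\nu}.
\end{equation}
Eqs.~\eqref{eq:wave} and~\eqref{eq:nu} become
\begin{equation}
\rho\,\partial_vx=-\rho\,\partial_uy=\tfrac12(x-y),\qquad\rho\,\partial_u\mu=-(3+x^2)\mu,\qquad\rho\,\partial_v\mu=-(3+y^2)\mu.\label{eq:xy}
\end{equation}
The curvature has $A_1=-A_2=\mathcal A/(4\rho^2)$, $B_1=-B_2=\mathcal B/(4\rho^2)$ and $C_1=C_2=(xy-1)/(4\rho^2)$, where
\begin{equation}
\mathcal A=2\rho\,\partial_ux+x-x^3,\qquad\mathcal B=2\rho\,\partial_vy+y-y^3.
\end{equation}
Its eigenvalues on two-forms are $2e^{-2\nu}C_1$ and $-e^{-2\nu}(C_1\pm\sqrt{A_1B_1})$, each occurring twice, and $\mathrm{Riem}^3$ is eight times the sum of their cubes. Hence
\begin{align}
-\frac23\,\hat e\,\mathrm{Riem}^3&=\frac\mu\rho(xy-1)\big[\mathcal A\mathcal B-(xy-1)^2\big]\nn\\
&=\partial_u\big[\mu\,x(xy-2)\mathcal B\big]+\partial_v\big[\mu\,(2x^2y^2-x^3y-8xy+4)\big]\nn\\
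&\quad+\frac\mu\rho\big[-3x^3y^3+12x^2y^2-2xy(x^2+y^2)-30xy+13\big].\label{eq:R3}
\end{align}
The second equality follows from~\eqref{eq:xy} and its consequence $\rho\,\partial_u(\rho\,\partial_vy)=\frac32\rho\,\partial_vy+\frac14(x-y)$.

Now take $m=\frac23$ and $a=b=(1,-1)$. The only negative power in $x$ is $u^{-1/3}$, with leading coefficient $\frac43\rho_0s$. The only one in $y$ is $v^{-1/3}$, with leading coefficient $\frac43\rho_0t$, and $\mu$ has none. A term in the last line of~\eqref{eq:R3} can thus have a residue only if it is at least cubic in both $x$ and $y$. This leaves
\begin{equation}
\Res\big(\hat e\,\mathrm{Riem}^3\big)=\frac92\Big(\frac43\Big)^6\rho_0e^{-4\nu_0}s^3t^3\ne0.
\end{equation}
So the Ehlers transformation, which can be corrected at four derivatives~\cite{CK}, cannot be corrected at six, even on stationary axisymmetric solutions.

\section{$O(d+p+1,d+1)$ and $E_{8(8)}$ U-duality}\label{sec:strings}
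We now allow the parent theory to have scalars. On~\eqref{eq:weyl}, the correction takes the form $\cL_n=c\,\hat e\,\mathcal O$, where $\mathcal O$ is a curvature invariant and $c$ depends on those scalars. The algebra $\mathfrak h$ maps this class of solutions to itself, and it acts on $\cL_n$ only through the prefactor $\mathcal F=\tau^{n/2}c$. The combination $\tau^{-n/2}H_a\mathcal F$ depends only on the parent scalars, which are constant on~\eqref{eq:family}. Therefore
\begin{equation}
\Res(H_a\cL_n)=\big(\tau^{-n/2}H_a\mathcal F\big)\Res(\hat e\,\mathcal O).
\end{equation}
Whenever $\Res(\hat e\,\mathcal O)\ne0$, the criterion~\eqref{eq:criterion} thus holds with
\begin{equation}
S=\{a:\ H_a\mathcal F\ne0\}.\label{eq:S}
\end{equation}

For the bosonic and heterotic strings, $\mathcal O=\mathrm{Riem}^2$, and~\eqref{eq:resR2} is nonzero for $d\ge2$. The three-dimensional string-frame metric is $e^{4\varphi}g_{\mu\nu}$, where $\varphi$ is the T-duality invariant dilaton, so a tree-level term has $\mathcal F\propto e^{-2n\varphi}$. Hence $S$ is the single node outside $\mathfrak{so}(d+p,d)$. The symmetry found in~\cite{EHS,PS} therefore cannot be enlarged by any admissible deformation.

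The STU model has three curvature-squared couplings~\cite{HOT}, with $\mathcal F=\tau(\kappa_1X^1+\kappa_2X^2+\kappa_3X^3)$ and $X^1X^2X^3=1$. Each term is the function $e^{-4\varphi}$ in one of three heterotic frames related by permutations. It is thus rescaled by exactly one outer node of the $D_4$ diagram, and $S$ has one node for each nonzero coupling. If all three are present, only the central $\mathfrak{sl}(2,\mathbb R)$ and eleven shifts remain.

In M-theory and type IIA, the eight-derivative terms on Ricci-flat backgrounds are $t_8t_8\hat R^4$ plus a multiple of the quartic Lovelock density~\cite{Tseytlin,OPS}. We normalize the symmetric four-linear form $t_8$ by $t_8F^4=\Tr F^4-\frac14(\Tr F^2)^2$, and take $m=\frac32$. Then $U_I$, $\nu$ and their first derivatives have no negative powers, and by~\eqref{eq:wave} neither does $\partial_u\partial_vU_I$. The only negative powers in the curvature are $u^{-1/2}$ in $A_I$ and $v^{-1/2}$ in $B_I$, with leading terms
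\begin{equation}
A_I=\tfrac34\,s\,a_Iu^{-1/2}+\cdots,\qquad B_I=\tfrac34\,t\,b_Iv^{-1/2}+\cdots.
\end{equation}
The residue of a quartic invariant thus comes entirely from its terms with two $A$'s and two $B$'s. The Lovelock density has no such term, since it would contain $\dd u\wedge\dd u$. From~\eqref{eq:F4}, with $e^I$ the internal frame,
\begin{equation}
t_8(\dd u\wedge e^I,\dd u\wedge e^J,\dd v\wedge e^K,\dd v\wedge e^L)=\tfrac23e^{-4\nu}\eta^{IJ}\eta^{KL}.
\end{equation}
There are six ways to choose which two curvatures supply $A$, so $t_8t_8\hat R^4$ contains $\frac83e^{-8\nu}(A\cdot A)(B\cdot B)$. This gives
\begin{equation}
\Res\big(\hat e\,t_8t_8\hat R^4\big)=\frac{27}{32}\,\rho_0e^{-6\nu_0}(a\cdot a)(b\cdot b)\,s^2t^2,
\end{equation}
which is nonzero for real $a,b\ne0$.

We label the nodes of $E_8$ so that deleting node 1 leaves $\mathfrak{so}(7,7)$ and deleting node 2 leaves $\mathfrak{sl}(8)$. Let $\tau_{11}$ be the determinant of the metric on the M-theory torus $T^8$. The one-loop IIA term is the circle reduction of the eleven-dimensional one, so~\eqref{eq:S} gives
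\begin{align}
&\text{M-theory:}&\mathcal F&\propto\tau_{11}^3,&S&=\{2\},\nn\\
&\text{IIA, tree level:}&\mathcal F&\propto e^{-12\varphi},&S&=\{1\},\nn\\
&\text{IIA, tree and one loop:}&\mathcal F&=\beta_0e^{-12\varphi}+\beta_1\tau_{11}^3,&S&=\{1,2\},
\end{align}
where $\beta_0\beta_1\ne0$. Of the 120 positive roots, $\mathfrak u_S$ contains $120-28=92$, $120-42=78$ and $120-21=99$ in these three cases. The first two subgroups $P_S$ are familiar from the large-volume and weak-coupling limits of the automorphic $R^4$ coupling~\cite{GMRV}.

Lastly, we determine which part of $\mathfrak p_S$ survives with $\lambda=1$. The algebra $[\mathfrak p_S,\mathfrak p_S]$ is generated by $\mathfrak n_+$ together with torus diffeomorphisms or T-duality, and these are preserved~\cite{Sen91,HSZ}.\footnote{For tree-level IIA, this requires T-duality of the eight-derivative Ramond-Ramond couplings, which we do not prove. The upper bound in Table~\ref{tab:cases} does not depend on it.} The $H_a$ with $a\in S$ span a complement. A surviving combination of them must annihilate $\mathcal F$ on an open set, because we may shift the constant moduli of the seed slightly. Each $H_a$ rescales a different exponential in $\mathcal F$, so no combination does. The unbroken algebra is thus $[\mathfrak p_S,\mathfrak p_S]$, as listed in Table~\ref{tab:cases}. In M-theory it has dimension $63+92=155$, so 93 generators are broken. In tree-level IIA, no hidden symmetry beyond T-duality and the axion shifts remains.

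\section{Affine U-duality}\label{sec:Geroch}
The residue also constrains the full Geroch algebra. We consider pure gravity, minimal five-dimensional supergravity and M-theory, and use the following known structure~\cite{BM,Nicolai}. The centrally extended loop algebra $\mathfrak g^{(1)}$ acts on $\sigma$, $\phi$ and the dual potentials, and this action commutes with $\partial_u$ and $\partial_v$. It is generated by $\mathfrak g$ and the Matzner-Misner triple $\{e_0,f_0,H_0\}$, which mixes $\theta$ linearly with one torus coordinate.

The nonlocal generators are defined only on two-derivative solutions, so~\eqref{eq:map} has no direct meaning for them. Instead we use the first-order condition for invariance of the action. We call $X\in\mathfrak g^{(1)}$ unbroken if, on two-derivative solutions,
\begin{equation}
X\cL_n=\partial_uJ^u+\partial_vJ^v\label{eq:noether}
\end{equation}
for some admissible current $J$, which may depend on the dual potentials.

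The unbroken generators form a subalgebra $\mathfrak l$. It contains $\mathfrak n_+$ and the diffeomorphisms $\mathfrak{sl}(d+1,\mathbb R)$ of all the Killing coordinates. So it contains every $e_a$, including $e_0$, and hence every positive root vector. It does not contain $H_a$ for the remaining node $a\in S$, because $H_a\cL_n$ has a nonzero residue while the right side of~\eqref{eq:noether} has none. The proof of~\eqref{eq:factA} used only the height grading, the pairing of opposite root spaces, and generation by simple root vectors. It therefore holds for $\mathfrak g^{(1)}$, and $\mathfrak l$ lies in the parabolic subalgebra of the node $a$. That subalgebra is spanned by $H_a$ and the generators already found, so
\begin{equation}
\mathfrak l=\mathfrak{sl}(D-2,\mathbb R)\ltimes\mathfrak u_S^{(1)},
\end{equation}
where $\mathfrak u_S^{(1)}$ is the infinite-dimensional algebra of shifts of potentials. Up to such shifts, the Geroch algebra of general relativity is reduced to $\mathfrak{sl}(2,\mathbb R)$, $\mathfrak g_{2(2)}^{(1)}$ to $\mathfrak{sl}(3,\mathbb R)$, and $\mathfrak e_{9(9)}$ to $\mathfrak{sl}(9,\mathbb R)$.

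\section{Discussion}\label{sec:disc}
We have shown that the leading corrections in Table~\ref{tab:cases} confine the surviving transformations to a parabolic subgroup, for every admissible deformation of the rules. In practical terms, there is no formula built from finitely many derivatives and dual potentials that applies a Harrison transformation to a general corrected stationary axisymmetric solution of minimal supergravity.

Some test such as~\eqref{eq:test} is needed for each correction, since a nontrivial coupling can preserve all of $G$. In five dimensions, let $I_k=(\hat\nabla^k\hat F)^2$ with indices contracted pairwise, and consider
\begin{equation}
\hat e^{-1}\cL=\Omega^2,\qquad\Omega=*(\dd I_0\wedge\cdots\wedge\dd I_4).
\end{equation}
This term and its first variation vanish whenever there is a Killing vector preserving $\hat F$, so it leaves $G_{2(2)}$ intact. Now evaluate $\Omega$ on a sum of six generic real Maxwell waves with momenta $k_0,\dots,k_5$. Its Fourier coefficient at $5k_0+k_1+\cdots+k_5$ is proportional to
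\begin{equation}
\det(k_0+k_a)\prod_a(F_0\cdot F_a)\prod_{a<b}k_0\cdot(k_a-k_b)\ne0,\qquad a,b=1,\dots,5.
\end{equation}
The spacetime average of $\Omega^2$ is then positive. That average is a sum of twenty-photon contact amplitudes, so the coupling is nontrivial in the parent theory.

Our results have definite limits. The two-dimensional statements require the deformed rule to be smooth near at least one diagonal vacuum solution. Couplings that vanish on such solutions are covered only by the three-dimensional argument of Section~\ref{sec:amp}. We do not exclude rules that work only on a finite-parameter family of solutions, or that involve new integrals such as a Green's function for $\mathcal D$. Nor have we shown that the corrected theories lack a Lax pair of some other kind; integrable higher-derivative deformations of the two-dimensional model do exist~\cite{CO}.

Finally, we have considered only the classical reduction to zero modes. Instantons and modes on the torus can complete $\mathcal F$ to an automorphic form and restore $G(\mathbb Z)$~\cite{MP,GMRV}. Our result shows that a correction of the transformation rules cannot take the place of these effects.

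\end{document}
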